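\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Asymptotic Variational Wave Equations\\
with Rough Fluxes of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $(u_t+f(u)_x)_x=f''(u)u_x^2/2$ on a half line, with data
of finite energy. Bressan, Zhang and Zheng constructed a semigroup of
conservative solutions when $f''$ is globally Lipschitz continuous. We show
that such a semigroup exists for every $f\in C^2$ with $f'(0)\ge0$. Energy may
reach infinity in finite time, but it never comes back.

Among solutions which receive no energy from infinity, we prove uniqueness and
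continuous dependence when $f''$ is locally Lipschitz, with no restriction on
its growth. This covers the asymptotic equations of Hunter and Saxton of every
order. Lipschitz continuity is needed only near the zeros of $f''$, and if
$f''$ has no zeros, H\"older continuity with exponent $1/2$ suffices. The
exponents $1$ and $1/2$ are both optimal. In particular, we construct a
uniformly convex flux, with $f''\in C^\alpha$ for all $\alpha<1/2$, for which
two different $C^1$ solutions have the same initial data.
\end{abstract}

\section{Introduction}

Orientation waves in a nematic liquid crystal are described by the equation
$\psi_{tt}-c(\psi)(c(\psi)\psi_x)_x=0$. Hunter and Saxton \cite{HS} showed that
weakly nonlinear waves near a constant state are governed by
\begin{equation}\label{hier}
(u_t+u^nu_x)_x=\frac n2\,u^{n-1}u_x^2 ,
\end{equation}
where $n\ge1$ is the order of the first nonvanishing derivative of $c$ at that
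state. For $n=1$ the conservative solutions are well understood. See
\cite{BHR,CGH} for Lipschitz metrics, and \cite{GLW,GH} for uniqueness on the
real line.

Bressan, Zhang and Zheng \cite{BZZ} considered the more general problem
\begin{equation}\label{eq}
u_t+f(u)_x=\int_0^x g(u)\,u_x^2\,dx,\qquad u(t,0)=0,\qquad g\doteq\tfrac12f'',
\end{equation}
for $t,x\in\R_+=[0,\infty[\,$. Their main theorem gives a semigroup of
conservative solutions, depending continuously on the data, provided that
$f'(0)\ge0$ and
\begin{equation}\label{lip}
|f''(u)-f''(v)|\le L|u-v|\qquad\hbox{for all }u,v\in\R .
\end{equation}
They proved uniqueness when in addition $f''>0$, and conjectured that it holds
without this sign condition. Later work on equations with a general flux
\cite{ACHS,CCST,CS} concerns generic singularities, Lipschitz metrics, and
other coefficients in front of $f''(u)u_x^2$. As far as we know, it always
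assumes a Lipschitz continuous $f''$.

The inequality $f'(0)\ge0$ is what makes the boundary condition meaningful.
Condition (\ref{lip}), on the other hand, restricts both the growth and the
regularity of $f$. For instance, it excludes (\ref{hier}) for every $n\ge3$.
Our aim is to find out how much of it is needed. Throughout the paper,
$f\in C^2(\R)$ and $f'(0)\ge0$.

As in \cite{BZZ}, let $\D$ be the set of couples $(u,\mu)$ such that $u$ is
locally absolutely continuous on $\R_+$, $u(0)=0$, and $\mu=\mu^a+\mu^s$ is a
finite nonnegative measure on $\R_+$ with absolutely continuous part
$\mu^a=u_x^2\,dx$. Measures converge {\it vaguely} if they converge against
continuous functions with compact support, and {\it weakly} if the total masses
converge as well.

\begin{Def}\label{def}
A map $t\mapsto(u(t),\mu_t)\in\D$, $t\ge0$, is a {\bf conservative solution}
if the following holds.

\noindent (i) The function $u$ is continuous on $\R_+\times\R_+$ and satisfies
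(\ref{eq}) in the sense of distributions.

\noindent (ii) The map $t\mapsto\mu_t$ is vaguely continuous, and for all
$0\le t_1<t_2$ and $\phi\in C^1_c(\R^2)$,
\begin{equation}\label{tr}
\int\phi\,d\mu_t\,\Big|_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int\big(\phi_t+f'(u)\phi_x\big)\,d\mu_t\,dt .
\end{equation}

\noindent (iii) For a.e.\ $t$ one has $f''(u(t))\,\mu_t^s=0$.

\noindent The solution is {\bf admissible} if its energy
$E(t)\doteq\mu_t(\R_+)$ satisfies $E(t)\le E(0)$ for all $t\ge0$.
\end{Def}

Conditions (i)--(iii) describe the solutions in \cite[Theorem 3.1]{BZZ}. Under
(\ref{lip}) the energy is constant, so that admissibility is automatic. This is
no longer so for the higher order equations.

\medskip\noindent{\bf Example 1.} Take $n=3$ in (\ref{hier}),
$\bar u(x)=\min\{x,1\}$ and $\bar\mu=\bar u_x^2\,dx$. We check in Section 2
that every conservative solution satisfies $E(t)\le 7/\sqrt t$. Thus energy is
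carried to $x=\infty$ in finite time. For large $T$, the reflected function
$-u(T-t,x)$ solves the same equation on $[0,T]$ and receives energy from
infinity. Admissibility excludes such solutions, and plays the role of a
boundary condition at $x=\infty$. \QED

The results of the paper are the following.

\step{1.} For every $f\in C^2$ with $f'(0)\ge0$ there is a semigroup of global
admissible solutions on $\D$. It depends continuously on the data whenever
admissible solutions are unique (Theorem \ref{T3}).

\step{2.} Admissible solutions are unique (Theorem \ref{T4}) under either of
the following hypotheses. Neither restricts the growth of $f$.
\begin{itemize}
\item[(H1)] $f''$ has no zeros, and $f''\in C^{1/2}_{\rm loc}$.
\item[(H2)] $f''$ is Lipschitz continuous near each of its zeros, and
$f''\in C^\alpha_{\rm loc}$ with $\alpha=(\sqrt5-1)/2$.
\end{itemize}
In particular, (\ref{hier}) is globally well posed for every $n$.

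\step{3.} Let $0<\alpha\le1$. Uniqueness holds for all fluxes with
$f''\in C^\alpha_{\rm loc}$ if and only if $\alpha=1$. It holds for all fluxes
with $0<f''\in C^\alpha_{\rm loc}$ if and only if $\alpha\ge1/2$. The
counterexamples are Example 2 and Theorem \ref{T5}. We do not know whether the
exponent in (H2) is optimal.

\medskip
Theorem \ref{T4} contains the conjecture of \cite{BZZ}. That special case is
within reach of the known method of characteristics; see \cite{BCZ,CCST} and
the remark on uniqueness in \cite[Section 1]{ACHS}. We use the energy variable
of \cite{BZZ}, and we single out characteristics by their energy, as in
\cite{BCZ,GLW,GH}. The new ingredients are a bound on a characteristic in terms
of its two endpoints (Lemma \ref{L2}), the uniqueness estimates for H\"older
continuous $f''$, and the construction in Section 5.

\section{Remarks on characteristics and admissibility}

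It is convenient to work in a larger class, which is closed under weak limits.
Let $\D^+$ be defined as $\D$, with the inequality $\mu\ge u_x^2\,dx$ in place
of $\mu^a=u_x^2\,dx$. As in \cite{GLW,GH}, we put the measure in the source
term. A {\it generalized solution} is a map $t\mapsto(u(t),\mu_t)\in\D^+$, with
$u$ continuous, which satisfies (ii) and
\begin{equation}\label{gen}
u_t+f(u)_x=p,\qquad p(t,x)\doteq\int_{[0,x]}g(u)\,d\mu_t .
\end{equation}
Admissibility is defined as before. By (iii), conservative solutions are
generalized solutions. We extend $u,\mu_t,p$ by zero to $x<0$. Then
$u_x,u_t\in L^2_{\rm loc}$, locally uniformly in time, and (\ref{gen}) holds
a.e.\ in $\R_+\times\R$.

For $\xi\ge0$ define
$$
y(t,\xi)\doteq\inf\{x\ge0\,;\ \mu_t([0,x])\ge\xi\}\in[0,\infty],\qquad
U(t,\xi)\doteq u(t,y(t,\xi)),
$$
the latter where $y$ is finite. Note that $y$ is finite for $\xi<E(t)$ and
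infinite for $\xi>E(t)$. The measure $\mu_t$ is the image under $y(t,\cdot)$ of
Lebesgue measure on $]0,E(t)[\,$. For $\xi<\xi'$, the open interval between
$y(t,\xi)$ and $y(t,\xi')$ has $\mu_t$-measure at most $\xi'-\xi$. Hence
\begin{equation}\label{cs}
|U(t,\xi')-U(t,\xi)|^2\le(\xi'-\xi)\big(y(t,\xi')-y(t,\xi)\big),
\qquad U^2\le\xi y .
\end{equation}

\begin{Lemma}\label{L1}
For a generalized solution and $\xi>0$, the map $t\mapsto y(t,\xi)$ is
continuous with values in $[0,\infty]$, and $y_t=f'(U)$ where it is finite. If
$y(\cdot,\Xi)$ is finite on $[0,T]$, then $U$ is continuous on
$[0,T]\times[0,\Xi]$, and on this rectangle
\begin{equation}\label{lag}
U(t,\xi)=U(0,\xi)+\int_0^t\!\!\int_0^\xi g(U(s,\eta))\,d\eta\,ds .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Put $M(t,x)=\mu_t(]-\infty,x])$. Consider a segment
$x=x_1+c_1t$. In (\ref{tr}) use test functions which, near the relevant part of
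the support of $\mu$, equal $\psi((x-x_1-c_1t)/\varepsilon)$, where $\psi$
decreases from $1$ to $0$ on $[0,1]$. Letting $\varepsilon\to0$, we see that
$M$ is nondecreasing along the segment if $c_1>f'(u)$ on it, and nonincreasing
if $c_1<f'(u)$.

Let $x_0=y(s,\xi)<\infty$, $c=f'(u(s,x_0))$ and $\delta>0$. For $x$ near $x_0$
and small $|h|$ it follows that
$$
M(s+h,\,x+ch-\delta|h|)\le M(s,x)\le M(s+h,\,x+ch+\delta|h|).
$$
Since $M(s,x_0)\ge\xi>M(s,x)$ for $x<x_0$, we obtain
$|y(s+h,\xi)-x_0-ch|\le\delta|h|$. Thus $y_t=f'(U)$. Continuity at a time where
$y=\infty$ follows from the upper semicontinuity of $t\mapsto\mu_t([0,R])$. On
the rectangle, $U$ is continuous in $t$ and, by (\ref{cs}), uniformly H\"older
continuous in $\xi$.

To prove (\ref{lag}) we average over a thin strip along the curve $y=y(t,\xi)$,
following Dafermos \cite{Daf}. For $\varepsilon\ne0$ and a.e.\ $t$,
$$
\frac d{dt}\,\frac1\varepsilon\int_y^{y+\varepsilon}u\,dx
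=\frac1\varepsilon\int_y^{y+\varepsilon}p\,dx
+\frac1\varepsilon\int_y^{y+\varepsilon}\big(f'(U)-f'(u)\big)u_x\,dx .
$$
The last term is bounded by $C|\int_y^{y+\varepsilon}u_x^2\,dx|$, which tends
to zero boundedly. Letting $\varepsilon\to0\pm$, we find that $U(\cdot,\xi)$ is
Lipschitz continuous and that $U_t=p(t,y+)=p(t,y-)$ for a.e.\ $t$. Finally,
$$
\int_0^\xi g(U(t,\eta))\,d\eta
=p(t,y-)+g(U(t,\xi))\big(\xi-\mu_t([0,y[)\big)
$$
lies between $p(t,y-)$ and $p(t,y+)$. This proves (\ref{lag}). \QED

Without a growth condition, solutions of (\ref{lag}) can blow up. The next
lemma shows that a characteristic which has reached infinity cannot return.

\begin{Lemma}\label{L2}
If $y(0,\Xi)$ and $y(T,\Xi)$ are finite, then $y(\cdot,\Xi)$ is finite on
$[0,T]$.
\end{Lemma}

\noindent{\bf Proof.} Let $R$ be the larger of the two values. Suppose that
$\xi<\Xi$ and that $y(\cdot,\xi)$ is finite on $[0,T]$, as is the case for
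$\xi=0$. By (\ref{lag}),
$$
U_t^2(t,\xi)=2\int_0^\xi g(U)U_t\,d\eta=\frac{d}{dt}\int_0^\xi f'(U)\,d\eta .
$$
The time integral of the right side involves only $t=0$ and $t=T$, where
$U^2\le\Xi R$. Therefore
$$
\int_0^TU_t^2(t,\xi)\,dt\le2\,\Xi\max_{v^2\le\Xi R}|f'(v)| ,
$$
and $|U(\cdot,\xi)|\le K$ on $[0,T]$, with $K$ independent of $\xi$. Set
$$
R'=R+1+T\max_{|v|\le K+1}|f'(v)|,\qquad \xi'=\min\{\xi+1/R',\ \Xi\}.
$$
As long as $y(t,\xi')\le R'$, (\ref{cs}) gives $|U(t,\xi')|\le K+1$, and then
Lemma \ref{L1} gives $y(t,\xi')\le R'-1$. By continuity, $y(\cdot,\xi')$ is
finite on all of $[0,T]$. After finitely many such steps we reach $\Xi$. \QED

It follows that {\it the energy of an admissible solution is nonincreasing}.
Indeed, if $s<t$ and $\xi<E(t)\le E(0)$, then $y(s,\xi)$ is finite, so that
$E(s)\ge\xi$. If $|f'(u)|\le C(1+u^2)$, as under (\ref{lip}), then
$|y_t|\le C(1+\xi y)$. In this case every generalized solution has constant
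energy.

\begin{Lemma}\label{L3}
An admissible generalized solution with initial data in $\D$ is conservative.
\end{Lemma}

\noindent{\bf Proof.} First fix a time. By (\ref{cs}), $U\in H^1([0,\Xi])$ for
$\Xi<E$, and $U_\xi^2\le y_\xi$ a.e. Here $y_\xi$ is the pointwise derivative
of the monotone function $y$, which is the generalized inverse of
$M(x)=\mu([0,x])$. Let $G$ be the set of points $x>0$ where $u$ and $M$ have
finite derivatives and $M'>0$. Then $\mu^a=M'dx$ and $\mu^s$ are the
restrictions of $\mu$ to $G$ and to its complement.

If $y(\xi)\in G$, then $y_\xi=1/M'$ and $U_\xi^2=y_\xi\,u_x^2/M'$. Conversely,
$0<y_\xi<\infty$ implies $M'(y(\xi))=1/y_\xi$, and hence $y(\xi)\in G$ except
for a null set of $\xi$. So $y_\xi=U_\xi=0$ for a.e.\ $\xi$ with
$y(\xi)\notin G$. We draw two conclusions.
\begin{itemize}
\item[(a)] $(u,\mu)\in\D$ if and only if $y_\xi=U_\xi^2$ a.e.
\item[(b)] $\mu^s$ is dominated by the image under $y$ of Lebesgue measure on
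$\{U_\xi=0\}$.
\end{itemize}

Now let $\Xi<E(T)$. By admissibility and Lemma \ref{L2}, (\ref{lag}) holds on
$[0,T]\times[0,\Xi]$. The function $y(T,\xi)-y(0,\xi)=\int_0^Tf'(U)\,dt$ is
absolutely continuous in $\xi$, with derivative
$$
\int_0^T2g(U)U_\xi\,dt=U_\xi^2(T,\xi)-U_\xi^2(0,\xi).
$$
By (a), the solution remains in $\D$. For a.e.\ $\xi$, the function
$t\mapsto U_\xi$ is $C^1$ with derivative $g(U)$, so its zeros at which
$g(U)\ne0$ are isolated. Countably many of these rectangles cover
$\{\xi<E(t)\}$. Fubini's theorem and (b) give (iii), and (i) follows. \QED

We can now verify Example 1, where $g(u)=3u^2/2$, $E(0)=1$ and $U(0,\xi)=\xi$.
The bound is to be understood for $t>49$; for earlier times it holds for all
admissible solutions, since it is then weaker than $E(t)\le1$. Let $T>49$ and
$\beta=7/(2\sqrt T)$, and suppose that $E(T)>2\beta$. By Lemma \ref{L2},
(\ref{lag}) holds on $[0,T]\times[0,2\beta]$. Let $m_k$ be the minimum of $U$
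on $[T-2^{-k}T,\,T]\times[2\beta-2^{-k}\beta,\,2\beta]$. Then $m_0\ge\beta$ and
$m_{k+1}\ge\frac32\,4^{-k-1}T\beta\,m_k^2$. Since $T\beta^2>32/3$, induction
gives $m_k\ge4^k\beta$. This contradicts the boundedness of $U$.

\section{Conservative solutions}

\begin{Theorem}\label{T3}
Let $f\in C^2(\R)$ and $f'(0)\ge0$. There is a semigroup
$S:\D\times\R_+\to\D$ whose trajectories $(u(t),\mu_t)=S_t(\bar u,\bar\mu)$
have the following properties.

(i) Each is an admissible conservative solution, and $u$ is locally H\"older
continuous in $(t,x)$ with exponent $1/2$. The energy is nonincreasing. It is
constant if $|f'(u)|\le C(1+u^2)$.

(ii) For $M>0$ and $\varphi\in C^1$ vanishing on $[M,\infty[\,$,
\begin{equation}\label{time}
\|u(t)-u(s)\|_{L^2([0,M])}\le C|t-s|,\quad
\Big|\int\varphi\,d(\mu_t-\mu_s)\Big|\le C\|\varphi'\|_\infty|t-s|,
\end{equation}
where $C$ depends only on $M$, $f$ and $\bar\mu(\R_+)$.

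(iii) Assume that the admissible solution with data $(\bar u,\bar\mu)$ is
unique, as is the case under (H1) or (H2). Let $(\bar u^n,\bar\mu^n)\in\D$,
with $\bar u^n\to\bar u$ locally uniformly and $\bar\mu^n\to\bar\mu$ weakly.
Then $u^n\to u$ locally uniformly in $(t,x)$, and $\mu^n_t\to\mu_t$ vaguely for
every $t$. The latter convergence is weak whenever $E(t)=E(0)$.
\end{Theorem}

\noindent{\bf Proof.}

\step{1. A priori bounds.} Every admissible solution satisfies
$\|u_x(t)\|_{L^2}^2\le E(0)$ and $u^2(t,x)\le E(0)\,x$. Hence (\ref{eq}) and
(\ref{tr}) imply (\ref{time}), with a constant which involves $f'$ and $f''$
only on $\{v^2\le E(0)M\}$. The inequality
$\|v\|_\infty^2\le2\|v\|_{L^2}\|v_x\|_{L^2}$ on $[0,M]$, applied to
$v=u(t)-u(s)$, gives the H\"older continuity in time.

\step{2. Compactness.} Let $f_n\to f$ in $C^2_{\rm loc}$. Let $(u^n,\mu^n)$ be
admissible solutions for the fluxes $f_n$, whose data converge to
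$(\bar u,\bar\mu)\in\D$ as in (iii). By Step 1 and Ascoli's theorem, along a
subsequence $u^n\to u$ locally uniformly and $\mu^n_t\to\mu_t$ vaguely for
every $t$. Lower semicontinuity gives $u_x^2(t)\,dx\le\mu_t$ and
$E(t)\le\bar\mu(\R_+)$. The source terms $p^n$ in (\ref{gen}) are locally
bounded, and they converge to $p(t,x)$ unless $x$ is an atom of $\mu_t$. We can
thus pass to the limit in (\ref{gen}) and (\ref{tr}). The limit is an
admissible generalized solution. By Lemma \ref{L3} it is conservative.

\step{3. Existence.} By \cite[Theorem 3.1]{BZZ}, if (\ref{lip}) holds and
$f'(0)\ge0$, every element of $\D$ is the initial value of a conservative
solution. Its energy is constant. Apply this to fluxes $f_n\to f$ in
$C^2_{\rm loc}$, with $f_n''\in C_c^\infty$ and $f_n'(0)=f'(0)$, and to the
data $\bar u(\min\{x,n\})$, $\bar\mu|_{[0,n]}$. By Step 2, the set
$\Sigma_0(\bar w)$ of admissible solutions starting at $\bar w\in\D$ is
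nonempty and sequentially compact.

\step{4. Selection of a semigroup.} We use the procedure of Krylov \cite{Kr},
in the deterministic form of \cite{CK}. Since the energy is nonincreasing, the
family $\Sigma_0$ is stable under time shifts and under concatenation. Let
$(\Phi_j)$ enumerate the functionals $\arctan u(x)$, with $x$ rational, and
$\arctan\int\varphi\,d\mu$, with $\varphi$ in a countable dense subset of
$C_c(\R_+)$. They separate the points of $\D$. Enumerate as $I_1,I_2,\dots$ the
continuous functionals
$$
w\mapsto\int_0^\infty e^{-qt}\,\Phi_j(w(t))\,dt,\qquad q,j=1,2,\dots
$$
Let $\Sigma_m(\bar w)$ be the nonempty compact set of maximizers of $I_m$ in
$\Sigma_{m-1}(\bar w)$.

Suppose that $\Sigma_{m-1}$ has the two stability properties. Let
$w\in\Sigma_m(\bar w)$ and $v\in\Sigma_{m-1}(w(s))$, and let $\tilde w$ be
their concatenation at time $s$. Then
$$
0\ge I_m(\tilde w)-I_m(w)=e^{-qs}\big[I_m(v)-I_m(w(s+\cdot))\big].
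$$
Hence $w(s+\cdot)\in\Sigma_m(w(s))$, and $\tilde w\in\Sigma_m(\bar w)$ if
$v\in\Sigma_m(w(s))$. So $\Sigma_m$ has the same properties. The set
$\bigcap_m\Sigma_m(\bar w)$ is nonempty. It has only one element, because a
bounded continuous function is determined by its Laplace transform at the
positive integers. Call this element $t\mapsto S_t\bar w$. Stability under
shifts is the semigroup property.

\step{5. Continuous dependence.} In the setting of (iii), Step 2 shows that
every subsequence has a further subsequence converging to the unique admissible
solution. If $E(t)=E(0)$, then
$\limsup\mu_t^n(\R_+)\le\lim\bar\mu^n(\R_+)=E(t)$, and the vague convergence is
weak. \QED

\section{Uniqueness of semigroup trajectories}

\begin{Theorem}\label{T4}
Assume (H1) or (H2). For every $(\bar u,\bar\mu)\in\D$, the trajectory
$S_t(\bar u,\bar\mu)$ is the only admissible conservative solution with these
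data.
\end{Theorem}

Where $g(U)\ne0$, the equation $U_{t\xi}=g(U)$ prevents $U_t$ from being small
on a large set. The solution therefore crosses the irregularities of $g$
transversally, and one can integrate by parts in time. Transversality is a
classical source of uniqueness for ODEs \cite{B88}, and our integration by
parts is of the kind used in Young's integral \cite{Y}. For Goursat problems
regularized by an external noise, see \cite{BeHR}.

\medskip\noindent{\bf Proof.}

\step{1. Reduction.} It suffices to show that (\ref{lag}) has at most one
continuous solution on a rectangle $[0,T]\times[0,\Xi]$, for given
$U(0,\cdot)$. Indeed, consider two admissible solutions with the same data, and
let $0<\xi<E(0)$. By Lemma \ref{L1} we then have $U=\tilde U$ and $y=\tilde y$
at $(t,\xi)$, until one of $y,\tilde y$ becomes infinite. By continuity both do
so at the same time, and by Lemma \ref{L2} both remain infinite. For $\xi>E(0)$
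both are always infinite. Hence $\mu_t=\tilde\mu_t$. The continuous function
$u(t)-\tilde u(t)$ vanishes at $x=0$ and on the support of $\mu_t$, and it is
locally constant elsewhere. So it vanishes identically.

\step{2. Integration by parts.} Let $U,\tilde U$ be two such solutions of
(\ref{lag}), with values in a compact interval. Let $\alpha$ be the H\"older
exponent in (H1) or (H2). For $\theta\in[0,1]$ set
$$
W=\tilde U-U,\quad X=U+\theta W,\quad
V=X_t=\int_0^\xi\big[(1-\theta)g(U)+\theta g(\tilde U)\big]\,d\eta .
$$
All constants below are independent of $\theta$. We have
\begin{equation}\label{V}
|V(t,\xi)|\le C\xi,\qquad |V(t,\xi)-V(s,\xi)|\le C\xi\,|t-s|^\alpha .
\end{equation}
Extend $X$ to all real $t$, keeping $V$ constant in time outside $[0,T]$.

By means of a cutoff, on the given interval we write $g$ as a Lipschitz
function plus a $C^\alpha$ function with compact support in $\{g\ne0\}$. Taking
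differences of mollifications of the latter at scales $\ell$ and $2\ell$, we
obtain
$$
g=g^0+\sum_{\ell\le\ell_0}g_\ell,\qquad |g_\ell|\le C\ell^\alpha,\qquad
|g_\ell'|\le C\ell^{\alpha-1}.
$$
Here $\ell\le\ell_0<1$ runs over powers of $2$, $g^0$ is Lipschitz, and all
$g_\ell$ are supported in one compact set $K\subset\{g\ne0\}$. For an interval
$J=[t_1,t_2]\subset[0,T]$ of length $h$,
\begin{equation}\label{W}
W(t_2,\xi)-W(t_1,\xi)=\int_0^\xi\!\!\int_J\big[g(\tilde U)-g(U)\big]\,dt\,d\eta,
\end{equation}
and $g_\ell(\tilde U)-g_\ell(U)=\int_0^1g_\ell'(X)W\,d\theta$.

Fix $\eta$ and $\theta$. Let $F(t)$ be bounded and supported in $J$, and put
$\Delta(\sigma)=\|F-F(\cdot-\sigma)\|_{L^1(\R)}$. Let $v>0$ and $\tau=\ell/v$,
and suppose that $|V|\le Cv$ at all times within distance $\tau$ of
$\{F\ne0\}$. Then
\begin{equation}\label{ibp}
\Big|\int g_\ell'(X)\,VF\,dt\Big|\le Cv\,\ell^{\alpha-1}
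\Big(\Delta(\tau)+\frac1\tau\int_0^\tau\Delta(\sigma)\,d\sigma\Big).
\end{equation}
To see this, let $F_\tau=\tau^{-1}\int_0^\tau F(\cdot-\sigma)\,d\sigma$. The
contribution of $F-F_\tau$ is estimated directly. That of $F_\tau$ equals
$-\int g_\ell(X)F_\tau'\,dt$, where $F_\tau'=(F-F(\cdot-\tau))/\tau$.

\step{3. The case (H1).} Here $\alpha=1/2$ and $|V(t,\eta)|\ge c\eta$ for some
$c>0$. Let $N(\eta)$ be the $C^{1/2}$ seminorm of $W(\cdot,\eta)$ on $[0,T]$.
Since $W_{t\xi}$ is bounded, $N$ is continuous. Since $W(0,\eta)=0$, we have
$|W|\le CN(\eta)$. Apply (\ref{ibp}) with $v=\eta$ and $F={\bf 1}_JW/V$. By
(\ref{V}), for $\sigma\le\tau=\ell/\eta$,
$$
\Delta(\sigma)\le CN(\eta)\,\eta^{-1}\big(\min\{\tau,h\}+h\tau^{1/2}\big),
$$
where the first term accounts for the endpoints of $J$. Therefore
$$
\Big|\int_Jg_\ell'(X)W\,dt\Big|\le
CN(\eta)\Big(\ell^{-1/2}\min\{\ell/\eta,\,h\}+h\eta^{-1/2}\Big).
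$$
The first terms in the bracket, summed over all $\ell$, give at most
$C(h/\eta)^{1/2}$. We use this estimate for $\ell>N(\eta)^2$, and the bound
$|g_\ell|\le C\ell^{1/2}$ for the other $\ell$. The function $g^0$ contributes
at most $ChN(\eta)$. Dividing (\ref{W}) by $h^{1/2}$, we find
$$
N(\xi)\le C\int_0^\xi\eta^{-1/2}N(\eta)\log\Big(e+\frac1{N(\eta)}\Big)d\eta .
$$
By Osgood's lemma, $N\equiv0$.

\step{4. The case (H2).} Now $\alpha>1/2$ and $\alpha^2=1-\alpha$. It suffices
to prove that $W=0$ for a short time, since the argument can be restarted at
the last time up to which $U$ and $\tilde U$ agree. Let $\zeta$ be a smooth
function with compact support in $\{g\ne0\}$, equal to $1$ on $K$. After
decreasing $T$, the difference $W$ is so small that $|V_\xi|\ge c>0$ wherever
$\zeta(X)\ne0$. By uniform continuity, $[0,\Xi]$ splits into a fixed number of
intervals on which $V_\xi(t,\cdot)$ oscillates by less than $c/2$. Hence, for
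$t\in[0,T]$ and $v>0$,
\begin{equation}\label{sub}
{\rm meas}\,\{\eta\,;\ \zeta(X(t,\eta))\ne0,\ |V(t,\eta)|\le2v\}\le Cv .
\end{equation}

Let $I\supset J$ be a time interval. Let $w$ be the maximum of $|W|$ on
$I\times[0,\Xi]$, and let $N$ be the supremum over $\eta$ of the $C^{1/2}(I)$
seminorm of $W(\cdot,\eta)$. Choose a smooth $\omega\ge0$, supported in
$\{1/2\le|z|\le2\}$, such that $\sum_v\omega(z/v)=1$ for $z\ne0$, with $v$
running over powers of $2$. We split $\int_0^\xi\!\int_Jg_\ell'(X)W$ into the
pieces with weights $\omega(V/v)$, $\ell^{1-\alpha}\le v\le C$, and a remainder
supported where $|V|\le2\ell^{1-\alpha}$. By (\ref{sub}), the remainder is at
most $Chw$.

For the piece with weight $\omega(V/v)$ we use (\ref{ibp}) with
$F={\bf 1}_J\,\zeta(X)\,\omega(V/v)\,W/V$. Its hypothesis follows from
(\ref{V}), because $\tau\le\ell^\alpha$ and so
$\tau^\alpha\le\ell^{1-\alpha}\le v$. We have $|F|\le Cw/v$. Between two times
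of $J$ at distance at most $\tau$, the function $F$ changes by at most
$C(N\tau^{1/2}/v+w\tau^\alpha/v^2)$. Together with (\ref{sub}), this yields
$$
\int_0^\Xi\Delta(\sigma)\,d\eta\le
C\big(w\min\{\tau,h\}+hN\tau^{1/2}+hw\tau^\alpha/v\big),\qquad\sigma\le\tau .
$$
Since $2\alpha-1=\alpha(1-\alpha)$, the piece is bounded by
$$
C\Big(w\,\ell^{\alpha-1}\min\{\ell,vh\}+hN\ell^{\alpha-1/2}v^{1/2}
+hw\,(\ell^{1-\alpha}/v)^\alpha\Big).
$$
Summed over $\ell$ and $v$, the first two terms give $Cwh^\alpha$ and $ChN$.
The third, summed over $v$, gives $Chw$ for each $\ell$. We use these bounds
for $\ell>e^{-\Lambda}$, where $\Lambda$ is large, and
$|g_\ell|\le C\ell^\alpha$ for the other $\ell$. Thus
$$
|W(t_2,\xi)-W(t_1,\xi)|\le
C\big((h^\alpha+\Lambda h)\,w+hN+he^{-\alpha\Lambda}\big).
$$

Take $I$ of length $H=c_0/\Lambda$. Set $B=H^{1/2}N$, and let $w_0$ be the
maximum of $|W|$ at the left endpoint of $I$. Then $w\le w_0+B$ and
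$$
B\le C(H^\alpha+c_0)(w_0+B)+CH^{1/2}B+CHe^{-\alpha\Lambda}.
$$
For a small fixed $c_0$ and all large $\Lambda$, this implies
$w\le2w_0+e^{-\alpha\Lambda}$. Iterating over consecutive intervals, we obtain
$|W(t,\xi)|\le2^{1+t\Lambda/c_0}e^{-\alpha\Lambda}$. Letting
$\Lambda\to\infty$, we conclude that $W=0$ for $t<\min\{T,\alpha c_0\}$. \QED

\section{Nonuniqueness below the critical exponents}

Both counterexamples are built from solutions of (\ref{lag}), in the following
way. Let $f'(0)=0$, and let $U$ solve (\ref{lag}) on $\R_+\times[0,\Xi]$, with
$U(0,\cdot)\in H^1$ and $U(0,0)=0$. Suppose that $U_\xi$ is continuous and
positive for $t>0$, $0<\xi<\Xi$. Define
\begin{equation}\label{back}
y(t,\xi)=\int_0^\xi U_\xi^2\,d\eta,\qquad u(t,y(t,\xi))=U(t,\xi),
\end{equation}
and $u=U(t,\Xi)$ for $x\ge y(t,\Xi)$. Let $\mu_t$ be the image of Lebesgue
measure under $y(t,\cdot)$. Then $y_t=f'(U)$, which gives (\ref{tr}). For $t>0$
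we have $u_x=1/U_\xi$, $\mu_t=u_x^2\,dx$ and
$u_t+f'(u)u_x=U_t=\int_0^xg(u)u_x^2\,dx$. So $(u,\mu)$ is a conservative
solution with constant energy.

\medskip\noindent{\bf Example 2.} Let $0<\alpha<1$, $g(u)=|u|^\alpha$ and
$q=1/(1-\alpha)$. The function $U=(t\xi/q^2)^q$ solves (\ref{lag}). With
$\Xi=1$, it yields a nonzero solution with initial data $(0,\delta_0)$. The
constant map $t\mapsto(0,\delta_0)$ is a second admissible solution. Hence
Lipschitz continuity at the zeros of $f''$ cannot be replaced by any H\"older
condition. \QED

When $f''>0$ there is no such equilibrium, and a different mechanism is needed.

\begin{Theorem}\label{T5}
There exist a flux $f$, with $f'(0)=0$, $1\le f''\le3$ and $f''\in C^\alpha$
for all $\alpha<1/2$, and a nondecreasing $\bar u\in C^1(\R_+)$, constant for
large $x$, with the following property. Problem (\ref{eq}) has two different
solutions $u\in C^1(\R_+\times\R_+)$ with initial value $\bar u$. Both are
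conservative, with $\mu_t=u_x^2(t)\,dx$ and constant energy.
\end{Theorem}

The construction is a cascade of stages accumulating at one point. In each
stage, two wave packets in $g$ resonate with oscillations of the data and
produce a small shift of $U$. The size of this shift depends on the relative
phase of the two resonances, which is set by the much smaller shift left by the
previous stage. Drifts created by interacting oscillations also underlie
Davie's examples of nonuniqueness for rough differential equations \cite{Dav}.

\medskip\noindent{\bf Proof.}

\step{1. The flux and the data.} Set
$$
r_k=2^{-k^2},\qquad\lambda_k=2^{k^3},\qquad\rho_k=r_k^{10},\qquad
d_k=\lambda_k\big(e^{-3r_k}-e^{-6r_k}\big),
$$
$$
m_k=\frac1{2\pi}\int_0^{2\pi}\cos\Big(\phi-\frac{\sin\phi}k\Big)d\phi,\qquad
b_k^2=\frac{\pi}{d_{k-1}\,m_k^2\,r_k},\qquad a_k=\frac{b_k}{\rho_k}.
$$
We use the stages $k\ge k_0$, where $k_0$ is large. The constants $C$, and
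those in $O(\cdot)$, are absolute. When $k$ is fixed we omit it from the
notation. Since $m_k\sim1/(2k)$ and $d_k\sim3r_k\lambda_k$, the number
$\lambda_kb_k^2$ is comparable to $k^22^{5k^2-5k}$. Also $\lambda=r^{-k}$.
Hence
\begin{equation}\label{par}
1\le\lambda b^2\le r^{-5},\qquad a\le\lambda^{-1/2}r^{-13}\le r^{11},\qquad
a/\lambda\le\rho\,b^2 ,
\end{equation}
and $a_{k+1}\le a_k/2$, $b_{k+1}\le b_k/2$.

Fix $\chi\in C_c^\infty(]-1,1[)$ with $\int\chi=1$. With $c_1=3r$ and $c_2=6r$,
define
$$
P_k(s)=-\frac a{\lambda^2}\sum_{i=1}^2\chi\Big(\frac{s-c_i}\rho\Big)
\cos\lambda s,\qquad
B_k(\sigma)=-\frac{e^{3r}}{k\lambda}\,\psi(\sigma)
\sin\big(\lambda\sigma-\theta(\sigma)\big).
$$
Here $0\le\psi\le1$ is smooth and supported in $[r,2r]\cup[4r,5r]$. It equals
$1$ on these intervals except within $\rho$ of their endpoints, and
$|\psi'|\le2/\rho$. The phase is
$$
\theta=0\ \hbox{ on }[r,2r],\qquad
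\theta(\sigma)=\frac{3\pi}4+\frac14e^{-9r}\lambda b^2m^2(5r-\sigma)\
\hbox{ on }[4r,5r].
$$
Put $P=\sum P_k$, $B=\sum B_k$ and $F(s)=e^s+P(s)$. The $C^\alpha$ norm of
$P_k''$ is at most $Ca\lambda^\alpha\le C\lambda^{\alpha-1/2+13/k}$, which is
summable for $\alpha<1/2$. For large $k_0$, the function $F$ is a $C^2$
diffeomorphism of $\R$ onto $]0,\infty[\,$. Define $g=1+\gamma$ by
$$
\gamma(F(s))=e^{-s}P''(s),\qquad\gamma(u)=0\ \hbox{ for }u\le0 .
$$
Then $|\gamma|\le1/2$, and $g\in C^\alpha$ for all $\alpha<1/2$. Let $f''=2g$
and $f'(0)=0$.

Take $\Xi=3$ and $\overline U(\xi)=U_0(\xi)+B(\log\xi)$, where $U_0$ is
continuous, $U_0=\xi$ on $[0,2]$, and $U_0'=(3-\xi)^{-1/4}$ on $[2,3[\,$. The
$B_k$ have disjoint supports and $|B_k'|\le C/k$. Hence
$\overline U\in H^1\cap C^1([0,3[)$ and $\overline U'\ge1/2$. For any solution
of (\ref{lag}) with these data, $U_\xi=\overline U'+\int_0^tg(U)\,dt$ is
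continuous for $\xi<3$, is at least $1/2$, and tends to $\infty$ as $\xi\to3$.
Thus (\ref{back}) defines a $C^1$ solution of (\ref{eq}), from which $U$ can be
recovered. It remains to find two solutions of (\ref{lag}) with data
$\overline U$.

\step{2. Approximate problems.} Fix $n\ge k_0$ and $z^*\in\{\pi/4,\,5\pi/4\}$.
Until the end of Step 6, the functions $P,B,F,\gamma,g,\overline U$ are formed
with the stages $k_0\le k\le n$ only. We add to the data the term
$\zeta(\log\xi)$, where
$$
\zeta(\sigma)=w\,\min\Big\{1,\ \frac{\max\{\sigma,0\}}{7r_{n+1}}\Big\},
\qquad w=-\frac{z^*}{d_n}.
$$
Note that $|w|\le Cr_{n+1}b_{n+1}^2$ and $|\zeta'|\le Cb_{n+1}^2$. Now $g$ is
globally Lipschitz, so (\ref{lag}) has a unique global solution $U$.

In the variables $\tau=\log(1+t)$, $\sigma=\log\xi$, $s=\tau+\sigma$, the
equation reads $U_{\tau\sigma}=e^sg(U)$. The function $F(s)$ is an exact
solution, and by uniqueness $U=F(s)$ for $\sigma\le0$. For $\tau,\sigma\ge0$
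write
$$
U=e^s+B(\sigma)+Z(\tau,\sigma),\qquad A=Z_\tau .
$$
Then $Z(\tau,0)=P(\tau)$, $Z(0,\sigma)=\zeta(\sigma)$ and
$A_\sigma=e^s\gamma(U)$. Let $\Gamma(u)=\int_1^u\gamma$. Since $U_\tau=e^s+A$,
we have the exact identity
\begin{equation}\label{id}
Z_{\tau\sigma}=\Gamma(U)_\tau-\tfrac12e^{-s}(A^2)_\sigma .
\end{equation}
Define
$$
Q_k=[0,7r_k]^2,\qquad W_k=Z(7r_k,7r_k),\qquad z_k=-d_kW_{k+1}.
$$
We shall prove that, for $k_0\le k\le n$,
\begin{equation}\label{rec}
z_n=z^*,\qquad
z_{k-1}=\frac{3\pi}4+\frac\pi2\cos\Big(z_k+\frac{3\pi}4\Big)+O(k^24^{-k}).
\end{equation}

\step{3. A priori bounds.} We work in $Q_{k_0}$ and put $\hat s=F^{-1}(U)$.
From $|Z-P(\tau)-\zeta(\sigma)|\le\tau\sigma$ we get $|U-e^s|\le Cs/k_0$, and
so $s/2\le\hat s\le2s$. In the region $s\le14r_k$, only the packets $P_j$ with
$j\ge k$ can therefore contribute. For $k=n+1$ this gives $Z=\zeta$ on
$Q_{n+1}$, whence $z_n=z^*$. For $k\le n$ it gives in turn
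$|\gamma(U)|\le Ca_k$, $|B|+|Z|\le Ca_k$ and $|\hat s-s|\le Ca_k\le\rho_k$ in
that region. If $\hat s$ lies in the support of $P_k$, then $s\le14r_k$.
Consequently, $A_\sigma$ vanishes outside the {\it bands}
$$
|s-3r_k|\le2\rho_k,\qquad|s-6r_k|\le2\rho_k,\qquad k_0\le k\le n,
$$
and $|A_\sigma|\le Ca_k$ on the two bands of stage $k$.

Fix $k\le n$. The bands of stages $j<k$ miss $Q_k$, those of stage $k$ miss
$Q_{k+1}$, and those of stages $j>k$ lie in $Q_{k+1}$. The integral of
$|A_\sigma|$ along any horizontal or vertical segment in $Q_k$ is at most
$C\sum_{j\ge k}b_j\le Cb$. Moreover, on $Q_k$,
$$
\Gamma(U)=P'(\hat s)+\int_0^{\hat s}e^{-s}P'P''\,ds=O(a/\lambda).
$$
Integrating (\ref{id}) in $\tau$ and using (\ref{par}), we obtain on $Q_k$
\begin{equation}\label{apr}
|A|\le Cb,\qquad|Z_\sigma|\le Cb^2,\qquad|Z|\le Crb^2,\qquad
|\Gamma(U)|\le C\rho b^2 .
\end{equation}

\step{4. The resonances.} By (\ref{par}) and (\ref{apr}),
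$\lambda(|B|+|Z|)\le Cr^{-4}$ on $Q_k$. On the $i$-th band of stage $k$, the
equation $F(\hat s)=e^s+B+Z$ then gives
$\lambda\hat s=\lambda s+\lambda e^{-c_i}(B+Z)+O(r^5)$. Hence
\begin{equation}\label{As}
A_\sigma=e^{s-\hat s}P''(\hat s)
=a\,\chi\Big(\frac{s-c_i}\rho\Big)
\cos\big(\lambda s+\lambda e^{-c_i}(B+Z)\big)+O(ar^5).
\end{equation}
Let $A_i(\tau)$ be the integral of $A_\sigma$ over the section of this band at
time $\tau$, within $\sigma\ge0$. Put $Z_i(\tau)=Z(\tau,c_i-\tau)$. Along a
section, $\lambda Z$ and $\theta$ vary by $O(r^5)$. For a bounded
$2\pi$-periodic function $\Psi$ with mean $\langle\Psi\rangle$, an integration
by parts gives
$$
\int\chi\Big(\frac{\sigma-\sigma_0}\rho\Big)\Psi(\lambda\sigma)\,d\sigma
=\rho\,\langle\Psi\rangle+O(\|\Psi\|_\infty/\lambda).
$$
The mean in $\phi$ of $\cos(\kappa+\phi-k^{-1}\sin(\phi-\theta))$ is
$m\cos(\kappa+\theta)$. If $\psi=1$ on the whole section, (\ref{As}) therefore
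yields
\begin{equation}\label{res}
A_i(\tau)=bm\cos\big(\lambda\tau+\theta(c_i-\tau)+\lambda e^{-c_i}Z_i(\tau)\big)
+O(b\varepsilon_i),
\end{equation}
with $\varepsilon_1=r^5$ and $\varepsilon_2=r$. The larger error for $i=2$ is
due to the factor $e^{3r-c_2}=1+O(r)$ in $e^{-c_2}B$. If instead the whole
section lies in $\sigma\ge0$ and $B=0$ on it, then
\begin{equation}\label{nonres}
A_i(\tau)=O(br^5).
\end{equation}

\step{5. The phases.} Let $\tau\in[r,2r]$ and
$R_i=[0,\tau]\times[0,c_i-\tau]$. Integrating (\ref{id}) over
$R_i\setminus Q_{k+1}$, we find
\begin{equation}\label{Zi}
Z_i(\tau)=W_{k+1}-\frac12\iint_{R_i\setminus Q_{k+1}}e^{-s}(A^2)_\sigma
+O(\rho b^2).
\end{equation}
Only the bands of stage $k$ contribute to the integral. The $i$-th band meets
$R_i$ in a set of area $O(\rho^2)$, and contributes $O(\rho^2ab)=O(\rho b^2)$.
Thus $\lambda Z_1=\lambda W_{k+1}+O(r^5)$. With
$\kappa=\lambda e^{-3r}W_{k+1}$, (\ref{res}) becomes
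\begin{equation}\label{A1}
A_1(\tau)=bm\cos(\lambda\tau+\kappa)+O(br^5),\qquad
\tau\in[r+3\rho,\,2r-3\rho].
\end{equation}

The rectangle $R_2$ also contains the full sections of the first band at all
times $\tau'\le\tau$. On them we replace $e^{-s}$ by $e^{-3r}$, with total
error $O(\rho b^2)$. The increment of $A^2$ across a section is
$A_1^2+2A_-A_1$, where $A_-$ is the value of $A$ at its left end. For
$\tau'\le r-3\rho$, this is $O(b^2r^5)$ by (\ref{nonres}). For
$r-3\rho\le\tau'\le2r$ we have $A_-=0$, because $P'(\tau')=0$ and no band lies
to the left. Inserting (\ref{A1}) in (\ref{Zi}), we obtain
$$
Z_2(\tau)=W_{k+1}-\tfrac14e^{-3r}b^2m^2(\tau-r)+O(b^2r^6).
$$
In (\ref{res}), the term linear in $\tau-r$ is cancelled by
$\theta(6r-\tau)$. Moreover $\lambda b^2r^6\le r$ and
$\lambda e^{-6r}W_{k+1}=\kappa+z_k$. Therefore
\begin{equation}\label{A2}
A_2(\tau)=bm\cos\Big(\lambda\tau+\kappa+z_k+\frac{3\pi}4\Big)+O(br),\qquad
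\tau\in[r+3\rho,\,2r-3\rho].
\end{equation}

\step{6. The shift produced by one stage.} Integrate (\ref{id}) over $Q_k$,
where $e^{-s}=1+O(r)$. Since $r^2\le r_{k+1}$ and $|w|\le Cr_{k+1}b^2$, we get
$$
W_k=-\frac12\int_0^{7r}A^2(\tau,7r)\,d\tau+O(b^2r_{k+1}).
$$
The times within $8r_{k+1}$ of an integer multiple of $r$ contribute
$O(b^2r_{k+1})$. At all other times $A(\tau,7r)=A_1+A_2$, and there are three
cases.

For $\tau\in[r,2r]$, formulas (\ref{A1}) and (\ref{A2}) apply. The contribution
to the integral is $b^2m^2r\,(1+\cos(z_k+3\pi/4))+O(b^2r_{k+1})$.

For $\tau\in[4r,5r]$, the first band has left the quadrant, so $A_1=0$. The
second passes over $\sigma\in[r,2r]$, and $A_2=bm\cos\Theta(\tau)+O(br)$ by
(\ref{res}). Since $|Z_2'|\le Cb$, the phase satisfies
$\Theta'=\lambda(1+O(b))$. Hence $\int\cos2\Theta\,d\tau=O(\lambda^{-1}+br)$,
and the contribution is $\frac12b^2m^2r+O(b^2r_{k+1})$.

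At the remaining times, each $A_i$ either vanishes or satisfies (\ref{nonres}).

Altogether,
$$
W_k=-\frac12b^2m^2r\Big(\frac32+\cos\Big(z_k+\frac{3\pi}4\Big)\Big)
+O(b^2r_{k+1}).
$$
Since $d_{k-1}b^2m^2r=\pi$ and $r_{k+1}/(m^2r)=O(k^24^{-k})$, this proves
(\ref{rec}).

\step{7. Two different limits.} Both $\pi/4$ and $5\pi/4$ are fixed points and
critical points of the map
$z\mapsto\frac{3\pi}4+\frac\pi2\cos(z+\frac{3\pi}4)$. If $|z_k-z^*|\le1/2$,
then (\ref{rec}) gives $|z_{k-1}-z^*|\le\pi/16+Ck^24^{-k}\le1/2$, provided
$k_0$ is large. By downward induction,
$$
|d_{k_0-1}W_{k_0}+z^*|\le1/2\qquad\hbox{for every }n .
$$
Now let $n\to\infty$. The truncated nonlinearities converge uniformly to $g$,
and the data converge uniformly to $\overline U$. The solutions are locally
equicontinuous, because $|g|\le3/2$. For each of the two values of $z^*$, a
subsequence converges to a global solution of (\ref{lag}) with data
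$\overline U$. At the point $\tau=\sigma=7r_{k_0}$, the two limits differ by at
least $(\pi-1)/d_{k_0-1}$. \QED

\begin{thebibliography}{99}

\bibitem{ACHS} S.~J.~Armstrong, G.~Chen, T.~Huang and Y.~Shen, Regularity of
structurally stable cusp singularities for two families of quasilinear
wave-type equations, arXiv:2609.12926.

\bibitem{BeHR} F.~Bechtold, F.~A.~Harang and N.~Rana, Non-linear Young
equations in the plane and pathwise regularization by noise for the stochastic
wave equation, arXiv:2206.05360.

\bibitem{B88} A.~Bressan, Unique solutions for a class of discontinuous
differential equations, {\it Proc. Amer. Math. Soc.} {\bf 104} (1988),
772--778.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang, Unique conservative solutions
to a variational wave equation, {\it Arch. Ration. Mech. Anal.} {\bf 217}
(2015), 1069--1101.

\bibitem{BHR} A.~Bressan, H.~Holden and X.~Raynaud, Lipschitz metric for the
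Hunter--Saxton equation, {\it J. Math. Pures Appl.} {\bf 94} (2010), 68--92.

\bibitem{BZZ} A.~Bressan, P.~Zhang and Y.~Zheng, Asymptotic variational wave
equations, {\it Arch. Ration. Mech. Anal.} {\bf 183} (2007), 163--185.
Numbering as in arXiv:math/0502124.

\bibitem{CCST} H.~Cai, G.~Chen, Y.~Shen and Z.~Tan, Generic regularity and
Lipschitz metric for the Hunter--Saxton type equations, {\it J. Differential
Equations} {\bf 262} (2017), 1023--1063.

\bibitem{CK} J.~E.~Cardona and L.~Kapitanski, Semiflow selection and Markov
selection theorems, {\it Topol. Methods Nonlinear Anal.} {\bf 56} (2020),
197--227.

\bibitem{CGH} J.~A.~Carrillo, K.~Grunert and H.~Holden, A Lipschitz metric for
the Hunter--Saxton equation, {\it Comm. Partial Differential Equations}
{\bf 44} (2019), 309--334.

\bibitem{CS} G.~Chen and Y.~Shen, Existence and regularity of solutions in
nonlinear wave equations, arXiv:1409.4402.

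\bibitem{Daf} C.~M.~Dafermos, Continuous solutions for balance laws, {\it Ric.
Mat.} {\bf 55} (2006), 79--91.

\bibitem{Dav} A.~M.~Davie, Differential equations driven by rough paths: an
approach via discrete approximation, {\it Appl. Math. Res. Express} (2008).

\bibitem{GLW} Y.~Gao, H.~Liu and T.~K.~Wong, Regularity structure of
conservative solutions to the Hunter--Saxton equation, arXiv:2106.09228.

\bibitem{GH} K.~Grunert and H.~Holden, Uniqueness of conservative solutions for
the Hunter--Saxton equation, arXiv:2107.12681.

\bibitem{HS} J.~K.~Hunter and R.~A.~Saxton, Dynamics of director fields,
{\it SIAM J. Appl. Math.} {\bf 51} (1991), 1498--1521.

\bibitem{Kr} N.~V.~Krylov, On the selection of a Markov process from a system
of processes and the construction of quasi-diffusion processes, {\it Math. USSR
Izv.} {\bf 7} (1973), 691--709.

\bibitem{Y} L.~C.~Young, An inequality of the H\"older type, connected with
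Stieltjes integration, {\it Acta Math.} {\bf 67} (1936), 251--282.

\end{thebibliography}
\end{document}
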